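\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator{\cov}{cov}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The difference property of Borel functions]{The difference property of Borel functions without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, after adding sufficiently many Cohen or random reals, every function $f\colon\R\to\R$ whose differences $f(x+h)-f(x)$ are all Borel is the sum of a Borel function and an additive one. It follows that two questions raised by Laczkovich in 1980 are independent of \textsf{ZFC}. Positive answers were previously obtained by Fujita and M\'atrai (\emph{Fund.\ Math.}, 2010) from an atomlessly measurable cardinal. In the Cohen model we determine all abelian Polish groups on which Borel functions have this property. We also show in \textsf{ZFC} that the Baire classes of the differences are bounded unless the group is a union of $\aleph_1$ meagre Borel subgroups.
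\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be an abelian Polish group. For $f\colon G\to\R$ and $h,x,y\in G$ we write
$$\Delta_hf(x)=f(x+h)-f(x),\qquad Df(x,y)=f(x+y)-f(x)-f(y).$$
The functions $\Delta_hf$ are the \emph{differences} of $f$, and $Df$ is its \emph{Cauchy difference}. The function $f$ is \emph{additive} when $Df=0$. Since additive functions have constant differences, regularity of the differences can tell us about $f$ only up to an additive summand. A class $\mathcal F$ of functions has the \emph{difference property} if every $f$ whose differences all lie in $\mathcal F$ is the sum of a member of $\mathcal F$ and an additive function.\smallskip

De Bruijn \cite{dB} proved that the continuous functions on $\R$ have the difference property. Erd\H{o}s observed that, under the Continuum Hypothesis (\textsf{CH}), the measurable functions do not. Indeed, \textsf{CH} yields Sierpi\'nski's non-measurable set that differs from each of its translates by a countable set, and its indicator function is a counterexample. The same function is a counterexample for Borel functions. Laczkovich \cite{L80} proved in \textsf{ZFC} that a function with measurable differences has the form $g+A+S$, where $g$ is measurable, $A$ is additive, and each difference of $S$ vanishes almost everywhere. He then asked the following about a function $f\colon\R\to\R$ all of whose differences are Borel.
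\begin{itemize}
\item[(Q1)] Is $f=g+A+S$, where $g$ is Borel, $A$ is additive, and each difference of $S$ vanishes off a countable set?
\item[(Q2)] Is there $\alpha<\omega_1$ such that all differences of $f$ are of Baire class $\alpha$?
\end{itemize}
Both answers are positive if Borel functions have the difference property.\smallskip

Under \textsf{CH} both answers are negative; see Filip\'ow and Rec{\l}aw \cite{FR} and Fujita \cite{F}. In the other direction, Fujita and M\'atrai \cite{FM} proved that if there is an atomlessly measurable cardinal, then the Borel functions and all the Baire classes have the difference property. Their hypothesis is equiconsistent with a measurable cardinal, so its consistency cannot be derived from that of \textsf{ZFC}. For Lebesgue measurable functions no such assumption is needed \cite{L99}, but we know of no work that removes it for Borel functions, where exceptional null sets may not be discarded.\smallskip

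Here we remove it. By an \emph{extension of $G$ by $\R$} we mean an exact sequence $0\to\R\to E\to G\to0$ of Hausdorff abelian topological groups in which the first map is a topological embedding and the second is continuous and open. It \emph{splits} if $E\to G$ has a continuous additive section.

\begin{theoremA}
Let $V$ be a model of \textsf{ZFC} and let $\kappa>2^{\aleph_0}$ be a cardinal in $V$.
\begin{itemize}
\item[(i)] After adding $\kappa$ Cohen reals or $\kappa$ random reals to $V$, the Borel functions and every Baire class have the difference property on $\R$, and indeed on every locally compact abelian Polish group.
\item[(ii)] After adding $\kappa$ Cohen reals to $V$, the Borel functions on an abelian Polish group $G$ have the difference property if and only if every extension of $G$ by $\R$ splits. In that case every Baire class on $G$ has it too.
\end{itemize}
\end{theoremA}

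Together with the counterexamples under \textsf{CH}, this determines the status of Laczkovich's questions.

\begin{corollary}
If \textsf{ZFC} is consistent, then it decides neither \emph{(Q1)}, nor \emph{(Q2)}, nor whether the Borel functions on $\R$ have the difference property.
\end{corollary}

For (Q2) much less is needed than a particular model. The following is a theorem of \textsf{ZFC}, and it assumes no measurability of $f$.

\begin{theoremB}
Let $G$ be an abelian Polish group and suppose that all differences of $f\colon G\to\R$ are Borel. Then either their Baire classes are bounded below $\omega_1$, or $G$ is the union of $\aleph_1$ meagre Borel subgroups.
\end{theoremB}

Let $\M$ and $\Nu$ denote the ideals of meagre and of null sets, and let $\cov(\M)$ and $\cov(\Nu)$ be the least numbers of such sets that cover $\R$. Proper Borel subgroups of $\R$ are both meagre and null, which gives the next corollary.

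\begin{corollary}
If $\cov(\M)>\aleph_1$ or $\cov(\Nu)>\aleph_1$, then \emph{(Q2)} has a positive answer. In particular, this is so under Martin's Axiom and the negation of \textsf{CH}.
\end{corollary}

Forcing is used only in Lemma~\ref{forcing}, which establishes a principle about families of Borel functions. A reader who accepts that principle can follow the proof of Theorem A with classical descriptive set theory alone.

\section{Preliminaries}

\subsection{Small sets and sections of Borel sets}
Our reference for descriptive set theory is \cite{Kechris}. We write $\Cn=\{0,1\}^{\N}$ and let $\I$ stand for either $\M$ or $\Nu$. In the latter case the spaces carrying the ideal are locally compact groups with Haar measure. The Kuratowski--Ulam theorem and Fubini's theorem will jointly be called the \emph{Fubini property} of $\I$. We need three standard facts.
\begin{itemize}
\item[(F1)] If $G$ is an uncountable Polish group, locally compact when $\I=\Nu$, then some Borel isomorphism between $\Cn$ and $G$ preserves $\I$ in both directions \cite[15.10, 17.41]{Kechris}.
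\item[(F2)] If $E\subseteq X\times Y$ is Borel, then $\{y\colon \{x\colon (x,y)\in E\}\notin\I\}$ is Borel \cite[16.1, 17.25]{Kechris}. Hence, for a Borel function $B$ on $X\times Y$, the essential supremum modulo $\I$,
$$y\mapsto\esup_{x}B(x,y),$$
is a Borel function with values in $[-\infty,\infty]$.
\item[(F3)] If $E\subseteq X\times Y$ is $\mathbf\Sigma^0_\xi$, then so is $\{y\colon \{x\colon (x,y)\in E\}\notin\M\}$ \cite[22.22]{Kechris}.
\end{itemize}

We denote by $\B_\alpha$ the vector space of real functions of Baire class $\alpha$. These are exactly the $\mathbf\Sigma^0_{\alpha+1}$-measurable functions. To control them we use a result from \cite{Louveau}.

\begin{theorem}[Louveau]\label{louveau}
Let $X$ and $Y$ be Polish spaces, let $E\subseteq X\times Y$ be Borel, and let $1\leq\xi<\omega_1$. Then $\{x\colon E_x\in\mathbf\Sigma^0_\xi\}$ is coanalytic. If this set is all of $X$, then $E$ is $\mathbf\Sigma^0_\xi$ in $(X,\tau)\times Y$ for some finer Polish topology $\tau$ on $X$.
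\end{theorem}

Fujita and M\'atrai \cite{FM} showed in \textsf{ZFC} that a Borel function whose differences are all of Baire class $\alpha$ is itself of class $\alpha$. We need their theorem in the following form, and include a proof.

\begin{lemma}\label{rank}
Let $G$ be an abelian Polish group, let $u\colon G\to\R$ be Borel, and let $\alpha<\omega_1$. Then
$$H_\alpha(u)=\{h\in G\colon\Delta_hu\in\B_\alpha\}$$
is a coanalytic subgroup of $G$. If it is not meagre, then $u\in\B_\alpha$.
\end{lemma}
\begin{proof}
The set $H=H_\alpha(u)$ is a subgroup because $\B_\alpha$ is a translation-invariant vector space. It is coanalytic by Theorem~\ref{louveau}, applied for each rational $q$ to
$$E_q=\{(h,x)\colon\Delta_hu(x)<q\}$$
and to the corresponding set for $-u$.

Suppose that $H$ is not meagre. As it has the Baire property, it is open by Pettis' theorem. By Theorem~\ref{louveau}, $E_q\cap(H\times G)$ becomes $\mathbf\Sigma^0_{\alpha+1}$ when $H$ is given a suitable finer Polish topology. That topology agrees with the original one on a comeagre set $C_q\subseteq H$. So there is a $\mathbf\Sigma^0_{\alpha+1}$ set $E'_q\subseteq H\times G$ that agrees with $E_q$ on $C_q\times G$. For each rational $p$, choose an open set $O_p$ that differs from $\{u>p\}$ by a meagre set.

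We claim that $u(x)>t$ if and only if there are rationals $p,q$ with $p-q>t$ for which
\begin{equation}\label{nonmeagre}
\{h\in H\colon x+h\in O_p\text{ and }(h,x)\in E'_q\}\notin\M .
\end{equation}
If \eqref{nonmeagre} holds, then some $h$ satisfies $u(x+h)>p$ and $\Delta_hu(x)<q$, whence $u(x)>p-q$. Conversely, if $u(x)>t$, then each $h\in H$ satisfies these two inequalities for some rationals with $p-q>t$. One pair $(p,q)$ then works for a non-meagre set of $h$, which gives \eqref{nonmeagre}.

By (F3), the set $\{u>t\}$ is $\mathbf\Sigma^0_{\alpha+1}$. The same applies to $-u$, so $u\in\B_\alpha$.
\end{proof}

\subsection{Families of Borel functions in generic extensions}
Call a subset of $\Cn\times\Cn$ \emph{full} if it meets every Borel set that is not in $\I$. Consider the following principle.
\begin{quote}
$(\star_\I)$\quad For every Polish space $Y$ and every family $(u_a)_{a\in\Cn}$ of Borel functions $Y\to\R$, there is a Borel function $B\colon\Cn\times\Cn\times Y\to\R$ such that the set $\{(a,b)\colon B(a,b,y)=u_a(y)\text{ for all }y\in Y\}$ is full.
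\end{quote}
Nothing is assumed about the dependence of $u_a$ on $a$, and the equality is required at every point of $Y$.

Adding $\kappa$ Cohen or random reals means forcing with the category algebra or the measure algebra of $\Cn^\kappa$, respectively. We use the basic properties of these algebras from \cite{KunenRC}. The proof below is an instance of the familiar isomorphism-of-names method. Related Fubini-type principles were studied by Rec{\l}aw and Zakrzewski \cite{RZ}.

\begin{lemma}\label{forcing}
Let $\kappa>2^{\aleph_0}$ in $V$. Then $(\star_\M)$ holds after adding $\kappa$ Cohen reals, and $(\star_\Nu)$ holds after adding $\kappa$ random reals.
\end{lemma}
\begin{proof}
Let $r\in\Cn^\kappa$ be the generic point. Every Polish space is Borel isomorphic to a Borel subset of $\Cn$, so we may take $Y=\Cn$.

We first recall that for every name $\dot u$ for a Borel function $\Cn\to\R$ there are, in $V$, a countable set $S\subseteq\kappa$ and a Borel function $B\colon\Cn^S\times\Cn\to\R$ such that
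\begin{equation}\label{reading}
\Vdash\ \dot u=B(\dot r{\restriction}S,\,\cdot\,).
\end{equation}
It suffices to check the analogous statement for names of Borel sets and apply it to the rational sublevel sets of $\dot u$. For a name of an open set $\dot O$, one uses the countably many Boolean values of the statements $U\subseteq\dot O$, where $U$ is a basic open set. The statement passes to complements and countable unions. The countable chain condition bounds the possible Borel ranks of the set named, so induction on the rank completes the verification.

Fix a name for the family $(u_a)$ and put $\lambda=(2^{\aleph_0})^V$. We work in $V$. Choose pairwise disjoint countably infinite sets $T_\xi\subseteq\kappa$ and points $t_\xi\in T_\xi$ for $\xi<\lambda^+$. Applying \eqref{reading} to the name of $u_{r(t_\xi)}$, we obtain a countable set $S_\xi\supseteq T_\xi$ and a Borel function $B_\xi$.

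Since $\lambda^{\aleph_0}=\lambda$, the $\Delta$-system lemma gives a set $J\subseteq\lambda^+$ of size $\lambda^+$ such that the sets $S_\xi$ ($\xi\in J$) form a $\Delta$-system with some root $S$. Discarding countably many indices, we may assume that $T_\xi\cap S=\varnothing$ for $\xi\in J$. Then $S'_\xi=S_\xi\setminus(S\cup\{t_\xi\})$ is countably infinite. A relabelling of coordinates identifies $\Cn^{S'_\xi}$ with $\Cn$, and $B_\xi$ becomes a Borel function on $\Cn^S\times\Cn\times\Cn\times\Cn$. There are only $\lambda$ such functions. Shrinking $J$ to another set of size $\lambda^+$, we may assume that all $B_\xi$ equal one function $B^*$.

In $V[r]$, define
$$B(a,b,y)=B^*(r{\restriction}S,a,b,y),\qquad (a_\xi,b_\xi)=(r(t_\xi),r{\restriction}S'_\xi).$$
Then $B(a_\xi,b_\xi,\cdot)=u_{a_\xi}$ for every $\xi\in J$. It remains to show that $\{(a_\xi,b_\xi)\colon\xi\in J\}$ is full.

Let $Z\subseteq\Cn\times\Cn$ be a Borel set not in $\I$. It is coded in $V[r{\restriction}T]$ for some countable $T\in V$. The sets $S_\xi\setminus S$ are pairwise disjoint, so $V$ contains a sequence of distinct $\xi_n\in J$ with $(S_{\xi_n}\setminus S)\cap T=\varnothing$. The sequence $(a_{\xi_n},b_{\xi_n})_{n\in\N}$ is a Cohen, respectively random, point of $(\Cn\times\Cn)^\N$ over $V[r{\restriction}T]$. The sequences with no term in $Z$ form a meagre, respectively null, Borel set coded in that model. Therefore $(a_{\xi_n},b_{\xi_n})\in Z$ for some $n$.
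\end{proof}

\section{Proof of Theorem A}
We begin with a regularisation lemma, which holds in \textsf{ZFC}.

\begin{lemma}\label{origin}
Let $G$ be an abelian Polish group and let $f\colon G\to\R$ satisfy $f(0)=0$. If $Df$ is Borel, then there is a Borel function $g$ with $g(0)=0$ such that $D(f+g)(x,y)\to0$ as $(x,y)\to(0,0)$.
\end{lemma}
\begin{proof}
Choose a dense $G_\delta$ set $C\subseteq G\times G$ on which $Df$ is continuous, a point $(a_0,b_0)\in C$, and a decreasing base $(U_n)$ of open neighbourhoods of $0$. Put
$$g(x)=\inf_n\ \esup_{a\in a_0+U_n}Df(x,a)$$
when this number is finite, and $g(x)=0$ otherwise. Here essential suprema are taken modulo $\M$. By (F2) the function $g$ is Borel, and $g(0)=0$.

Let $\varepsilon>0$. Choose an open neighbourhood $U$ of $0$ such that $Df$ is within $\varepsilon$ of $Df(a_0,b_0)$ on $C\cap\big((a_0+U+U)\times(b_0+U+U)\big)$. Fix $x\in U$. For comeagre many $(a,b)\in(a_0+U)\times(b_0+U)$, both $(a+x,b)$ and $(a,b+x)$ lie in $C$, and then
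$$|\Delta_xf(b)-\Delta_xf(a)|=|Df(a+x,b)-Df(a,b+x)|\leq2\varepsilon .$$
By the Kuratowski--Ulam theorem, there is a number $t_x$ such that $|\Delta_xf(a)-t_x|\leq2\varepsilon$ for comeagre many $a\in a_0+U$. Since $\Delta_xf(a)=f(x)+Df(x,a)$, it follows that $|f(x)+g(x)-t_x|\leq2\varepsilon$. Hence
\begin{equation}\label{approx}
|(f+g)(x)-\Delta_xf(a)|\leq4\varepsilon\quad\text{for comeagre many }a\in a_0+U.
\end{equation}

Now let $U'$ be an open neighbourhood of $0$ with $U'+U'\subseteq U$, and let $x,y\in U'$. For comeagre many $a\in a_0+U'$, the estimate \eqref{approx} applies to all three terms of the identity
$$\Delta_{x+y}f(a)=\Delta_xf(a+y)+\Delta_yf(a).$$
Thus $|D(f+g)(x,y)|\leq12\varepsilon$.
\end{proof}

\subsection{Proof strategy}
The differences of $f$ are Borel exactly when $Df$ is Borel in each variable separately. The main step is to deduce from $(\star_\I)$ that $Df$ is jointly Borel. The principle supplies a Borel description of a full set of sections of $Df$. By the symmetry of $Df$, this description is then correct almost everywhere on \emph{each} section in the other direction. An algebraic identity removes the exceptional sets.

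The second step recovers $f$ from $Df$ and takes place in \textsf{ZFC}. On the real line it is the double difference property of \cite{L80}. For general groups we use the correspondence between extensions and quasi-homomorphisms described by Cabello S\'anchez \cite{Cabello}.

\begin{proposition}\label{joint}
Assume $(\star_\I)$. Let $G$ be an abelian Polish group, locally compact if $\I=\Nu$. If all differences of $f\colon G\to\R$ are Borel, then $Df$ is Borel on $G\times G$.
\end{proposition}
\begin{proof}
We may assume that $G$ is uncountable. Each function $Df(k,\cdot)=\Delta_kf-f(k)$ is Borel. Apply $(\star_\I)$ to this family, identifying the index set $G$ with $\Cn$ by (F1). By the Fubini property, this identification also respects the ideal on Borel subsets of the product with $\Cn$. We obtain a Borel function $B\colon G\times\Cn\times G\to\R$ and a set $L\subseteq G\times\Cn$, meeting every Borel set not in $\I$, such that
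$$B(k,b,x)=Df(k,x)\qquad\big((k,b)\in L,\ x\in G\big).$$

Fix $x\in G$. The function $k\mapsto Df(k,x)=\Delta_xf(k)-f(x)$ is Borel. Hence
$$\{(k,b)\colon B(k,b,x)\neq Df(k,x)\}$$
is a Borel set. It misses $L$, so it belongs to $\I$. Define $F(k,x)=\esup_bB(k,b,x)$, replacing infinite values by $0$. By (F2), $F$ is Borel on $G\times G$. By the Fubini property,
\begin{equation}\label{sections}
\text{for every }x\in G,\qquad F(k,x)=Df(k,x)\ \text{ for $\I$-almost all }k.
\end{equation}

Expanding the definition of $Df$ shows that, for all $x,y,k\in G$,
$$Df(x,y)=Df(k+y,x)+Df(k,y)-Df(k,x+y).$$
The ideal $\I$ is translation-invariant. So for fixed $x$ and $y$, \eqref{sections} allows us to replace $Df$ by $F$ on the right-hand side for $\I$-almost all $k$. Consequently
$$Df(x,y)=\esup_k\big(F(k+y,x)+F(k,y)-F(k,x+y)\big)$$
at every point $(x,y)$. By (F2), $Df$ is Borel.
\end{proof}

\begin{proposition}\label{split}
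The following are equivalent for an abelian Polish group $G$.
\begin{itemize}
\item[(a)] Every extension of $G$ by $\R$ splits.
\item[(b)] Every $f\colon G\to\R$ with $Df$ Borel is the sum of a Borel function and an additive one.
\end{itemize}
\end{proposition}
\begin{proof}
Assume (a) and let $Df$ be Borel. We may add Borel functions to $f$. By Lemma~\ref{origin} we may therefore suppose that $f(0)=0$ and that $Df(x,y)\to0$ as $(x,y)\to(0,0)$. Then $f(x-y)-f(x)+f(y)=-Df(x-y,y)$ also tends to $0$. It follows that the sets
$$W(\varepsilon,U)=\{(t,x)\in\R\times G\colon x\in U,\ |t-f(x)|<\varepsilon\},$$
where $\varepsilon>0$ and $U$ is a neighbourhood of $0$, form a neighbourhood base at zero for a Hausdorff group topology on $\R\times G$. This topology induces the usual one on $\R\times\{0\}$, and the projection onto $G$ is continuous and open. By (a) there is an additive $A\colon G\to\R$ such that $x\mapsto(A(x),x)$ is continuous. This means that $w=f-A$ satisfies $w(x)\to0$ as $x\to0$.

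Choose Borel maps $q_n\colon G\to G$ with countable ranges such that $q_n(x)\to x$ for every $x$. Since $Dw=Df$ and $w(x-q_n(x))\to0$, we have
$$w(x)=\lim_{n\to\infty}\Big(w(q_n(x))+Df\big(q_n(x),x-q_n(x)\big)\Big).$$
Every term of this sequence is Borel in $x$. Thus $w$ is Borel, which proves (b).

Now assume (b) and let $0\to\R\to E\to G\to0$ be an extension. Metrisability, separability and completeness pass from a closed subgroup and the quotient to the whole group, so $E$ is Polish. The map $E\to G$ has a Borel section $s$ \cite[12.17]{Kechris}. It also has an additive section $\sigma$, because $\R$ is divisible. The function $f=s-\sigma$ takes values in $\R$, and $Df(x,y)=s(x+y)-s(x)-s(y)$ is Borel. Write $f=g+A$ as in (b). Then $s-g=\sigma+A$ is a section that is both Borel and additive, so it is continuous \cite[9.10]{Kechris}.
\end{proof}

\begin{proof}[Proof of Theorem A]
We work in the generic extension, where the corresponding principle $(\star_\I)$ holds by Lemma~\ref{forcing}. Let $G$ be an abelian Polish group, locally compact in the case of random reals. By Proposition~\ref{joint}, a function on $G$ has Borel differences if and only if its Cauchy difference is Borel. By Proposition~\ref{split}, the Borel functions on $G$ therefore have the difference property if and only if every extension of $G$ by $\R$ splits.

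Suppose that this is the case and that all differences of $f$ lie in $\B_\alpha$. Write $f=g+A$ with $g$ Borel and $A$ additive. Then $\Delta_hg=\Delta_hf-A(h)\in\B_\alpha$ for every $h$, so $g\in\B_\alpha$ by Lemma~\ref{rank}. This proves (ii).

For (i), it remains to note that every extension $E$ of a locally compact group $G$ by $\R$ splits. The group $E$ is locally compact \cite[5.25]{HR}. A continuous real character of a closed subgroup of a locally compact abelian group extends to the whole group \cite[24.36]{HR}. Extending the identity of $\R$, we obtain a continuous additive retraction $\rho\colon E\to\R$. The map $e\mapsto e-\rho(e)$ factors through $G$ and gives the required section.
\end{proof}

\begin{remark}
The splitting condition in (ii) is a real restriction. Ribe \cite{Ribe} constructed an $F$-space that is not locally convex and whose quotient by a line is $\ell_1$. A continuous additive section of the quotient map would be linear and would make the space isomorphic to $\R\oplus\ell_1$. So this extension does not split. By Proposition~\ref{split}, the Borel functions on $\ell_1$ fail the difference property in \textsf{ZFC}.
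\end{remark}

\section{Proof of Theorem B}
Although $f$ need not be Borel, Lemma~\ref{rank} applies to each of its differences, and difference operators commute.

\begin{proof}[Proof of Theorem B]
Suppose that the classes are unbounded. For each $\alpha<\omega_1$, choose $k_\alpha\in G$ such that the Borel function $u_\alpha=\Delta_{k_\alpha}f$ is not in $\B_\alpha$. By Lemma~\ref{rank}, $H_\alpha(u_\alpha)$ is a meagre coanalytic subgroup of $G$. Given $h\in G$, choose $\alpha$ with $\Delta_hf\in\B_\alpha$. Then
$$\Delta_hu_\alpha=\Delta_{k_\alpha}\Delta_hf\in\B_\alpha,$$
so $h\in H_\alpha(u_\alpha)$. Thus these $\aleph_1$ subgroups cover $G$.

It remains to see that a coanalytic subgroup $H$ is a union of at most $\aleph_1$ Borel subgroups. Being coanalytic, $H$ is a union of $\aleph_1$ Borel sets. Let $Z_0$ be one of them. Given a Borel set $Z_n\subseteq H$, the subgroup it generates is analytic. By Lusin's separation theorem, this subgroup lies in a Borel set $Z_{n+1}\subseteq H$. Then $\bigcup_nZ_n$ is a Borel subgroup of $H$ containing $Z_0$.
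\end{proof}

Theorem B has a partial converse, in which the subgroups form a chain. We record it for comparison. Defining a function layer by layer along a chain of subgroups goes back to Sierpi\'nski, and the counterexamples in \cite{CP,FR,F} are of this kind.

\begin{proposition}\label{chain}
Suppose that $2^{\aleph_0}>\aleph_1$ and that $\R$ is the union of an increasing chain $(G_\xi)_{\xi<\omega_1}$ of proper Borel subgroups. Then there is $E\subseteq\R$ such that the differences of $\mathbf 1_E$ are Borel and their Baire classes are unbounded. In particular, \emph{(Q1)} and \emph{(Q2)} have negative answers.
\end{proposition}
\begin{proof}
Each $G_\xi$ is meagre. By Mycielski's theorem \cite[19.1]{Kechris}, there is a Cantor set whose points lie in distinct non-zero cosets of $G_\xi$. As $2^{\aleph_0}>\aleph_1$, it meets some $G_\eta$ in an uncountable Borel set, which again contains a Cantor set. Pass to a subchain and take unions at limit stages. We may then assume that the chain is continuous and that $G_{\xi+1}$ contains a Cantor set $P_\xi$ whose points lie in distinct non-zero cosets of $G_\xi$.

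Choose a Borel set $Z_\xi\subseteq P_\xi$ whose indicator on $P_\xi$ is not of Baire class $\xi$. The set $E_\xi=Z_\xi+G_\xi$ is contained in $G_{\xi+1}\setminus G_\xi$. It is Borel, being an injective continuous image of $Z_\xi\times G_\xi$. Put $E=\bigcup_\xi E_\xi$.

If $h\in G_\eta$, then $E\setminus G_\eta$ is invariant under translation by $h$, while $E\cap G_\eta=\bigcup_{\xi<\eta}E_\xi$ is Borel. So $\Delta_h\mathbf 1_E$ is Borel. If $h\notin G_{\xi+1}$, then $\mathbf 1_E$ is constant on $h+G_{\xi+1}$. Hence $\Delta_h\mathbf 1_E$ differs from $-\mathbf 1_{Z_\xi}$ by a constant on $P_\xi$, and it is not of class $\xi$. Finally, a decomposition as in (Q1) would bound the classes of the differences, since a function vanishing off a countable set is of Baire class $2$.
\end{proof}

The hypothesis of Proposition~\ref{chain} holds in the iterated Sacks model, by work of Ciesielski and Pawlikowski \cite{CP}. So the failure of \textsf{CH} alone does not give positive answers.

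\subsection*{Closing remark}
Two points are not decided here. We do not know whether a negative answer to (Q2) forces $\R$ to be the union of an increasing $\omega_1$-chain of proper Borel subgroups, since Theorem B yields only a cover. We also do not know whether Martin's Axiom with $2^{\aleph_0}>\aleph_1$, which settles (Q2), decides the difference property of Borel functions.

\begin{thebibliography}{99}
\bibitem{dB} N.~G. de Bruijn, Functions whose differences belong to a given class, \emph{Nieuw Arch. Wiskunde} \textbf{23} (1951), 194--218.
\bibitem{Cabello} F.~Cabello S\'anchez, Quasi-homomorphisms, \emph{Fund. Math.} \textbf{178} (2003), 255--270.
\bibitem{CP} K.~Ciesielski and J.~Pawlikowski, Nice Hamel bases under the Covering Property Axiom, \emph{Acta Math. Hungar.} \textbf{105} (2004), 197--213.
\bibitem{FR} R.~Filip\'ow and I.~Rec{\l}aw, On the difference property of Borel measurable and $(s)$-measurable functions, \emph{Acta Math. Hungar.} \textbf{96} (2002), 21--25.
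\bibitem{F} H.~Fujita, Remarks on two problems by M.~Laczkovich on functions with Borel measurable differences, \emph{Acta Math. Hungar.} \textbf{117} (2007), 153--160.
\bibitem{FM} H.~Fujita and T.~M\'atrai, On the difference property of Borel measurable functions, \emph{Fund. Math.} \textbf{208} (2010), 57--73.
\bibitem{HR} E.~Hewitt and K.~A. Ross, \emph{Abstract Harmonic Analysis I}, 2nd ed., Springer, 1979.
\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{KunenRC} K.~Kunen, Random and Cohen reals, in: \emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 887--911.
\bibitem{L80} M.~Laczkovich, Functions with measurable differences, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{35} (1980), 217--235.
\bibitem{L99} M.~Laczkovich, Two constructions of Sierpi\'nski and some cardinal invariants of ideals, \emph{Real Anal. Exchange} \textbf{24} (1998/99), 663--676.
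\bibitem{Louveau} A.~Louveau, A separation theorem for $\Sigma^1_1$ sets, \emph{Trans. Amer. Math. Soc.} \textbf{260} (1980), 363--378.
\bibitem{RZ} I.~Rec{\l}aw and P.~Zakrzewski, Strong Fubini properties of ideals, \emph{Fund. Math.} \textbf{159} (1999), 135--152.
\bibitem{Ribe} M.~Ribe, Examples for the nonlocally convex three space problem, \emph{Proc. Amer. Math. Soc.} \textbf{73} (1979), 351--355.
\end{thebibliography}

\end{document}
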